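# Lagrangian intersections without gluing: a short proof of the Asano–Ike estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asano and Ike used sheaf quantization to prove Betti number and cup-length bounds for the intersections of a rational Lagrangian immersion with a Hamiltonian image. We prove both bounds using only the mod 2 degree of a Cauchy–Riemann equation on one compact disc. The proof needs no sheaves, no Floer complex and no gluing theorem. It also removes one hypothesis and extends the range of the cup-length bound.

## 1. Statement and context

Let $M$ be an $n$-manifold without boundary, $X=T^*M$, $\lambda$ the Liouville form, and $\omega=d\lambda$. Let $\iota\colon L\to X$ be a Lagrangian immersion of a closed connected manifold. Put
$$
\mathcal P=\Big\{\int_c\iota^*\lambda \ \Big|\ c\colon[0,1]\to L,\ \iota\circ c\text{ is a contractible loop in }X\Big\},\qquad
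e(\iota)=\inf\big(\mathcal P\cap(0,\infty)\big),
$$
with $\inf\emptyset=\infty$. The path $c$ need not be closed. By Stokes' theorem, $\mathcal P$ consists of the areas of discs with boundary on $\iota$ and at most one corner. So $e(\iota)$ is the constant of [AI].

Let $H_r$, $r\in[0,1]$, be a compactly supported Hamiltonian. Let $\phi_r$ be its flow, with the convention $\omega(X_{H_r},\cdot)=-dH_r$. Put
$$
m_-=\int_0^1\min H_r\,dr,\qquad m_+=\int_0^1\max H_r\,dr,\qquad \|H\|=m_+-m_-,
$$
$$
C=\{(x^0,x^1)\in L\times L\mid \iota(x^0)=\phi_1\iota(x^1)\}.
$$
All (co)homology has coefficients in $\mathbb F_2$. The cup-length $\operatorname{cl}(L)$ is the largest number of positive-degree classes with nonzero product.

**Theorem.** *Suppose $\|H\|<e(\iota)$.*

1. *We have $\#C\ge \operatorname{cl}(L)+1$.*
2. *If $\iota$ and $\phi_1\circ\iota$ are transverse, then $\#C\ge\dim H_*(L)$.*

### Previous results

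Asano and Ike [AI, Theorems 5.4 and 5.5] assume that the areas of discs without corners form a group $\sigma\mathbb Z$, and that no disc with a corner has area zero. They prove part 2 under these assumptions. For part 1 they also require $\|H\|<\sigma/2$ when $\sigma>0$. Their proof extends Guillermou's sheaf quantization [Gu] and uses a parametrized Tamarkin category.

For embedded Lagrangians, the Betti bound is due to Floer [Fl1] and Chekanov [Ch]. The cup-length bound is due to Floer [Fl2], Hofer [Ho] and Liu [Liu]; see also Albers–Hein [AH]. Akaho [Ak] proved the Betti bound for exact immersions with transverse self-intersections. Dimitroglou Rizell–Sullivan [DS] and Li [Li] proved Legendrian versions. Each of these proofs of the Betti bound uses either sheaves or a Floer-type complex with its gluing theory. Fredrich's recent generating-function proof [Fr] requires an exact embedding with stably trivial Gauss map.

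### What is new

The theorem drops the zero-area assumption and the restriction $\|H\|<\sigma/2$. The main contribution is the proof, which rests on two elementary lemmas.

- **One neck per intersection point (Lemma 3).** Order the intersection points $x_1,\dots,x_N$ by action, and give the disc $N$ long necks. Every solution stays near $x_j$ along the $j$-th neck for some $j$. This covers the solution space by $N$ open sets and gives part 1.
- **Exact decoupling (Lemma 4).** An explicit, exponentially small, nonlocal term in the equation makes each of these open sets a Cartesian product. The intersection form of $L$ is then a sum of $N$ matrices of rank at most one. This gives part 2.

Compared with the Floer-theoretic proofs, this removes infinite strips and their asymptotics, transversality for translation-invariant equations, broken trajectories, gluing, and the comparison with Morse homology. To my knowledge, this proof of the Betti bound is new even for embedded Lagrangians. The sheaf quantization of [AI] is neither used nor reproved.

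Section 3 is classical in method. The degree argument is Gromov's [Gr], stretching a disc to estimate cup-length is Hofer's idea [Ho], and the energy bound is that of Chekanov and Oh [Ch, Oh]. Splitting into decaying Fourier modes on a neck is familiar from gluing theory.

### Tools

Besides elementary topology and local symplectic geometry, we use four textbook facts.

**(T1) Elliptic regularity** [MS, §B.4]. Consider $\partial_su+J(z,u)\partial_tu=f(z,u)$ on a smooth planar domain. Here $J$ is a smooth almost complex structure, $f$ is $C^1$, and the boundary values lie in a smooth family of embedded totally real submanifolds. A $W^{1,4}$ solution is locally $W^{2,4}$, hence $C^1$. Local $C^1$ bounds on $u$ and $f$ give local $W^{2,4}$ bounds on $u$, uniformly over $C^\infty$-compact families of the remaining data.

**(T2) Linear theory** [MS, Appendix C and §2.3]. On a disc, the linearization $D\colon W^{1,4}\to L^4$ is Fredholm of index $n+\mu$, where $\mu$ is the boundary Maslov index. An $L^{4/3}$ section that annihilates the image of $D$ and vanishes on a nonempty open set is zero.

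**(T3) Sard–Smale** [Sm]. A smooth Fredholm map between second countable Banach manifolds has a residual set of regular values.

**(T4) Thom** [Th]. Every mod 2 homology class of a closed manifold is represented by a smooth map from a closed manifold.

## 2. The equation

We may assume that $C$ is finite. We may also assume that $M$ is closed. To see this, take a compact domain $M_0\subset M$ with smooth boundary whose interior contains the projections of $\iota(L)$ and $\operatorname{supp}H$. Replace $M$ by the double of $M_0$. This does not change $C$ or $\|H\|$. Since the double retracts onto $M_0$, the set $\mathcal P$ can only shrink.

### Actions

On $[0,1]\times L$ define
$$
\Phi(r,y)=\phi_r\iota(y),\qquad h(r,y)=H_r(\Phi(r,y)),\qquad \theta=\Phi^*\lambda-h\,dr .
$$
Hamilton's equation gives $\Phi^*\omega=d(h\,dr)$, so $\theta$ is closed. It restricts to $\iota^*\lambda$ on $\{0\}\times L$. Projecting loops to $\{0\}\times L$ and using $\mathcal P=-\mathcal P$, we obtain, for every loop $\gamma$ in $[0,1]\times L$,
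$$
\Phi\circ\gamma\text{ contractible and }\Big|\int_\gamma\theta\Big|<e(\iota)\quad\Longrightarrow\quad\int_\gamma\theta=0. \tag{1}
$$

An *action* of $x=(x^0,x^1)\in C$ is a number $\int_c\theta$, where $c$ is a path from $(1,x^1)$ to $(0,x^0)$ such that the loop $\Phi\circ c$ is contractible. Fix an open interval $W\supset[m_-,m_+]$ of length less than $e(\iota)$. By (1), each $x$ has at most one action in $W$. List the points that have one as $x_1,\dots,x_N$, with actions
$$
c_1\le\dots\le c_N .
$$
We prove both lower bounds for $N\le\#C$.

### Local data

Choose an open neighbourhood $U_j\subset X$ of $\iota(x_j^0)$. Choose open discs $O_j^0\ni x_j^0$ and $O_j^1\ni x_j^1$ in $L$ on which $\iota$ is injective.

In the transverse case, shrink these sets so that a Darboux chart $\kappa_j$, defined near $\overline{U_j}$, sends $\iota(O_j^0)$ into $\mathbb R^n$ and $\phi_1\iota(O_j^1)$ into $i\mathbb R^n$. (Straighten the first sheet to $\{p=0\}$. After a linear change the second is $\{q=\nabla F(p)\}$; apply the shear $(q,p)\mapsto(q-\nabla F(p),p)$.) Extend $\kappa_j|_{U_j}$ to a compactly supported smooth map $X\to\mathbb C^n$.

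Let $\varrho$ be a fibre norm on $X$. Let $X_0=\{\varrho\le\varrho_0\}$ contain the image of $\Phi$ in its interior. For some large $d$, choose compatible almost complex structures $J_\zeta$ and real-linear bundle maps $V_\zeta\colon X\times\mathbb C^d\to TX$, smooth in $\zeta\in[0,3N+3]$, such that:

- **(a)** Outside $X_0$, we have $V_\zeta=0$, and $J_\zeta$ is a fixed structure $J$ with $d\varrho\circ J=-\lambda$.
- **(b)** For $\zeta\le1$, the map $V_\zeta$ is onto at every point of the image of $\Phi$.
- **(c)** In the transverse case, for $|\zeta-3j|\le1$, the chart $\kappa_j$ on $U_j$ identifies $J_\zeta$ with $i$ and $V_\zeta$ with the projection $\mathrm{pr}\colon\mathbb C^d\to\mathbb C^n$.

These exist by partitions of unity and the contractibility of the space of compatible structures.

### The disc

Let $R$ be large. Let $\Sigma\subset\mathbb R\times[0,1]$ be a smooth convex disc obtained from the rectangle $[R,(3N+2)R]\times[0,1]$ by adding two caps of fixed shape and width $1$. Write $z=s+it$. The rectangle consists alternately of *gaps* $G_0,\dots,G_N$ and *necks* $Z_1,\dots,Z_N$:
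$$
G_j=[(3j+1)R,(3j+2)R]\times[0,1],\qquad Z_j=[(3j-1)R,(3j+1)R]\times[0,1].
$$

Let $\mathcal G$ be the open ball of radius $1/R$ about $0$ in $C^1(\Sigma,\mathbb C^d)$. A *solution* is a tuple
$$
(\tau,g,u,y)\in[0,1]\times\mathcal G\times W^{1,4}(\Sigma,X)\times C^0(\partial\Sigma,L)
$$
such that, with $\gamma(s,t)=(\tau t,y(s,t))$ on $\partial\Sigma$,
$$
\partial_su+J_{s/R}(u)\,\partial_tu=V_{s/R}(u)\,g,\qquad u|_{\partial\Sigma}=\Phi\circ\gamma,\qquad \int_\gamma\theta=0. \tag{2}
$$

The last condition depends only on the homotopy class of $y$. Near each boundary point, the continuous lift $y$ selects one embedded sheet of $\iota$, and every $C^0$-close lift selects the same sheet. Hence (T1), (T2) and the usual Banach manifold charts apply as for embedded boundary conditions. In particular, $u$ and $y$ are $C^1$.

All $O(\cdot)$ and $o(1)$ terms below are uniform over solutions as $R\to\infty$.

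## 3. Compactness and degree

Where $u$ lies outside $X_0$, condition (a) gives $\Delta(\varrho\circ u)\,ds\wedge dt=u^*\omega\ge0$. So $u(\Sigma)\subset X_0$ by the maximum principle.

The metrics $\omega(\cdot,J_{s/R}\cdot)$ are uniformly equivalent. In these metrics,
$$
|du|^2=2\omega(\partial_su,\partial_tu)+|\partial_su+J_{s/R}\partial_tu|^2.
$$
Since $|g|<1/R$ and $\Sigma$ has area $O(R)$, the energy on any region $\Omega\subset\Sigma$ satisfies
$$
E(u;\Omega):=\tfrac12\int_\Omega|du|^2=\int_\Omega u^*\omega+O(1/R). \tag{3}
$$
Along the oriented boundary, $r=\tau t$ rises from $0$ to $\tau$ on the right cap and falls back on the left cap. It is constant elsewhere. Thus
$$
\int_\Sigma u^*\omega=\int_\gamma(\theta+h\,dr)=\int_\gamma h\,dr\le\|H\|. \tag{4}
$$

**Lemma 1.** *For all large $R$, the derivative $|du|$ is bounded by a constant independent of $R$ and of the solution.*

*Proof.* By (3) and (4), for $R\ge R_0$ all energies are at most a fixed constant smaller than $e(\iota)$. Suppose $\max|du_m|\to\infty$ for solutions with $R_m\ge R_0$. Rescale about the maximum points so that the maximum becomes $1$.

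Because $\iota$ immerses a compact manifold, the rescaled lifts are uniformly Lipschitz. On boundary arcs of a fixed small length they therefore stay in one embedded sheet. By (T1), a subsequence converges in $C^1_{\rm loc}$ to a nonconstant $J_\zeta$-holomorphic plane or half-plane $v$, of area $A\in(0,e(\iota))$. In the half-plane case, its boundary is $\phi_r\circ\iota\circ w$ for some $r$ and some $w\colon\mathbb R\to L$.

Let $\ell(\rho)$ be the length of the image of the circle or semicircle of radius $\rho$. Finite energy and Cauchy–Schwarz give $\int_1^\infty\ell(\rho)^2\rho^{-1}d\rho<\infty$. Hence $\ell(\rho_k)\to0$ for some $\rho_k\to\infty$. For a plane, Stokes' theorem gives $A=0$, a contradiction.

For a half-plane, pass to a subsequence with $w(\pm\rho_k)\to y_\pm$. Then $\iota(y_-)=\iota(y_+)$. Extend $w|_{[-\rho_k,\rho_k]}$ by short arcs to a path $w_k$ from $y_-$ to $y_+$. The loop $\iota\circ w_k$ differs from the boundary of the half-disc $\phi_r^{-1}v|_{\{|z|\le\rho_k\}}$ by a loop whose length tends to zero. So it is contractible for large $k$, and $\int_{w_k}\iota^*\lambda\to A$. Thus $A\in\overline{\mathcal P}$, contradicting $0<A<e(\iota)$. ∎

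For $z\in\partial\Sigma$, let $\mathrm{ev}_z$ send a solution to $y(z)$. These maps are all homotopic. We allow the components of a closed manifold $S$ to have different dimensions, and write $[S]$ for the sum of their fundamental classes.

**Lemma 2.** *Fix a large $R$. Let $K\colon C^0(\Sigma,X)\to C^2(\Sigma,\mathbb C^d)$ be smooth, with $\|K(u)\|_{C^2}\le 1/(2R)$ for all $u$. Then there is $g_0$ with $\|g_0\|_{C^1}<1/(2R)$ such that*
$$
S=\{\text{solutions with }\tau=1\text{ and }g=g_0+K(u)\}
$$
*is a closed manifold and $(\mathrm{ev}_z)_*[S]=[L]$.*

*Proof.* Let $\mathcal M$ be the space of all solutions, and let $\pi\colon\mathcal M\to\mathcal G$ be the projection. The substitution $u=\phi_{\tau t}(v)$ makes the boundary condition independent of $\tau$. So $\mathcal M$ is the zero set of a smooth section of a Banach bundle.

At fixed $\tau$ the linearization is $(\xi,\hat g)\mapsto D\xi-V_{s/R}(u)\hat g$. It has closed image because $D$ is Fredholm. By (b), an annihilator of this image vanishes near a boundary point of the left cap. It is therefore zero by (T2). Hence $\mathcal M$ is a second countable Banach manifold with boundary $\{\tau=0,1\}$, and $\pi$ is Fredholm. By Lemma 1, (T1) and Arzelà–Ascoli, $\pi$ is proper.

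For $\tau=0$ and $g=0$, the energy is zero, so the solutions are the constants. They form a copy of $L$. At a constant, $D$ has index $n$. The linear version of the energy identity shows that its kernel consists of the constants in $T_yL$. So $D$ is onto. By properness and the implicit function theorem, for all small $g_0$ the map $\mathrm{ev}_z$ sends $\pi^{-1}(g_0)\cap\{\tau=0\}$ diffeomorphically onto $L$.

Now put $F=\pi-\tau K\colon\mathcal M\to C^1(\Sigma,\mathbb C^d)$. The inclusion $C^2\subset C^1$ is compact, so $F$ is Fredholm. For the same reason, if $\|g_0\|_{C^1}<1/(2R)$, then $\pi$ maps $F^{-1}(g_0)$ into a compact subset of $\mathcal G$. Hence $F^{-1}(g_0)$ is compact.

By (T3), choose a small regular value $g_0$ of $F$ and of $F|_{\partial\mathcal M}$. Then $F^{-1}(g_0)$ is a compact cobordism from $L$ to $S$ over which $\mathrm{ev}_z$ extends. ∎

## 4. One neck per intersection point

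Consider a solution with $\tau=1$, and a slice $\{s\}\times[0,1]$ of the rectangle. Let $\gamma_s$ be the part of $\gamma$ to the left of the slice. It runs from $(1,y(s,1))$ to $(0,y(s,0))$. Define
$$
a(s)=\int_{\gamma_s}\theta+\int_{u(s,\cdot)}\lambda .
$$
By Stokes' theorem, the symplectic area to the left of the slice is $a(s)+\int_{\gamma_s}h\,dr\le a(s)-m_-$. Since $\int_\gamma\theta=0$, the area to the right is at most $m_+-a(s)$. Energy is nonnegative, so (3) gives
$$
m_--o(1)\le a(s)\le m_++o(1). \tag{5}
$$
It also gives, for $s<s'$,
$$
E\big(u;[s,s']\times[0,1]\big)=a(s')-a(s)+o(1). \tag{6}
$$

Say that the solution *rests on* $Z_j$ if $u(Z_j)\subset U_j$ and $y$ maps the bottom and top edges of $Z_j$ into $O_j^0$ and $O_j^1$, respectively. This is an open condition.

**Lemma 3.** *For large $R$, every solution with $\tau=1$ rests on some $Z_j$.*

*Proof.* Write $\bar y(s)=(y(s,0),y(s,1))$. If $u(s,\cdot)$ has diameter $o(1)$, then $\bar y(s)$ is within $o(1)$ of a point of $C$, by compactness of $L\times L$.

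The energy is bounded and each gap has length $R$. So each gap $G_j$ contains a slice $s_j$ whose image has length $O(R^{-1/2})$. Let $x\in C$ be the point near $\bar y(s_j)$. Extend $\gamma_{s_j}$ by short arcs to a path from $(1,x^1)$ to $(0,x^0)$. Its image under $\Phi$ differs by a short loop from the boundary of the left part of $u$, so it is contractible. Hence $a(s_j)$ is within $o(1)$ of an action of $x$. By (5), this action lies in $W$. We obtain a map $\nu\colon\{0,\dots,N\}\to\{1,\dots,N\}$ with
$$
\operatorname{dist}\big(\bar y(s_j),x_{\nu(j)}\big)=o(1),\qquad a(s_j)=c_{\nu(j)}+o(1).
$$

By (6), $c_{\nu(j-1)}\le c_{\nu(j)}$ for large $R$. If the inequality is strict, then $\nu(j-1)<\nu(j)$.

If equality holds, the energy between $s_{j-1}$ and $s_j$ is $o(1)$. By Lemma 1, so is $\int|du|^4$ over this region. Morrey's inequality on unit squares then shows that every slice in the region has image of diameter $o(1)$. Thus $\bar y$ stays within $o(1)$ of the finite set $C$ on $[s_{j-1},s_j]$. By continuity it stays near a single point. So $\nu(j-1)=\nu(j)$, and on all of $Z_j$ the maps $\bar y$ and $u$ are within $o(1)$ of $x_{\nu(j)}$ and $\iota(x^0_{\nu(j)})$.

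In particular, $\nu$ is nondecreasing. Since $\nu(N)\le N$, there is a least $j$ with $\nu(j)\le j$. Then $j\ge1$, and
$$
j\le\nu(j-1)\le\nu(j)\le j .
$$
This is the equality case with $\nu(j)=j$, so the solution rests on $Z_j$. ∎

For $S$ as in Lemma 2, let $S_j\subset S$ be the open set of solutions resting on $Z_j$. Lemma 3 says that $S=S_1\cup\dots\cup S_N$.

**Proof of part 1.** Take $K=0$. The map $\mathrm{ev}_z^*\colon H^*(L)\to H^*(S)$ is independent of $z$. It is injective by Lemma 2 and Poincaré duality on $L$. For $z=(3jR,0)$, the map $\mathrm{ev}_z$ sends $S_j$ into the disc $O_j^0$. So the pullback of any positive-degree class lifts to $H^*(S,S_j)$, for every $j$. A product of $N$ such pullbacks lifts to $H^*(S,\bigcup_jS_j)=0$. Hence $\operatorname{cl}(L)<N$. ∎

## 5. Decoupling and the Betti bound

In the linear model, each end of a neck influences the middle through an exponentially small tail. The next lemma cancels both tails exactly.

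**Lemma 4.** *Let $Z=[-R,R]\times[0,1]$, with $R\ge2$. There is a real-linear operator $T\colon C^0(Z,\mathbb C^n)\to C^2(Z,\mathbb C^n)$ of norm $O(e^{-R})$ with the following properties.*

1. *The map $Tw$ is supported in $\{|s|<1\}$. Its restriction to either half $\{\pm s\ge0\}$ depends only on the restriction of $w$ to that half.*
2. *Suppose $w$ is $C^1$, with $w(s,0)\in\mathbb R^n$ and $w(s,1)\in i\mathbb R^n$, and $\partial_sw+i\partial_tw=Tw$. Then $w(0,\cdot)=0$.*

*Proof.* The functions $e^{ikt}$, for $k\in\pi(\mathbb Z+\frac12)$, form an orthonormal basis of the real Hilbert space $L^2([0,1],\mathbb C)$. Put
$$
w_k(s)=\operatorname{Re}\int_0^1w(s,t)e^{-ikt}\,dt\in\mathbb R^n .
$$
Fix $\chi\in C_c^\infty((-1,0))$ with $\int\chi=1$, and define
$$
Tw(z)=-\chi(s)\sum_{k<0}e^{k(z+R)}w_k(-R)+\chi(-s)\sum_{k>0}e^{k(z-R)}w_k(R).
$$
Property 1 is immediate. The norm is at most a constant times $\sum_k k^2e^{-|k|(R-1)}=O(e^{-R})$.

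For $w$ as in property 2, integrate by parts in $t$. The boundary terms have zero real part, so $w_k'-kw_k=(Tw)_k$. That is,
$$
(e^{-ks}w_k)'=
\begin{cases}
-\chi(s)\,e^{kR}w_k(-R),&k<0,\\
\chi(-s)\,e^{-kR}w_k(R),&k>0.
\end{cases}
$$
Integrate over $[-R,0]$ in the first case and over $[0,R]$ in the second. Both give $w_k(0)=0$. ∎

**Proof of part 2.** Identify each neck with $Z$ by translation. Define
$$
K(u)=T(\kappa_j\circ u|_{Z_j})\ \text{ on }Z_j,\qquad K(u)=0\ \text{ off the necks},
$$
with values in $\mathbb C^n\subset\mathbb C^d$. The maps $\kappa_j$ are smooth and bounded. So $K$ is smooth, and $\|K(u)\|_{C^2}=O(e^{-R})$ uniformly over all continuous $u$. For large $R$, Lemma 2 gives a closed manifold $S$. We write its elements as pairs $(u,y)$. Since $S$ is compact, its topology is that of uniform convergence of these pairs.

*Step 1: each $S_j$ is a product.* Cut $\Sigma$ along the middle slice $s=3jR$ of $Z_j$. Let $S_j^-$ and $S_j^+$ be the sets of left and right halves of elements of $S_j$, with the uniform topology. We claim that restriction is a homeomorphism
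$$
S_j\cong S_j^-\times S_j^+ . \tag{7}
$$
Only surjectivity needs proof.

Take $(u,y),(u',y')\in S_j$. By (c), both $\kappa_ju$ and $\kappa_ju'$ solve
$$
\partial_sw+i\partial_tw=\mathrm{pr}\,g_0+Tw
$$
on $Z_j$, with boundary values in $\mathbb R^n$ and $i\mathbb R^n$. Applying Lemma 4 to their difference shows that $u=u'$ on the middle slice. Since $\iota$ is injective on $O_j^0$ and $O_j^1$, the lifts agree at the endpoints of that slice.

Join the left half of $(u,y)$ to the right half of $(u',y')$. The result $(u'',y'')$ is continuous and piecewise $C^1$, so $u''\in W^{1,4}$. By property 1 of Lemma 4, $K(u'')$ equals $K(u)$ on the left and $K(u')$ on the right. So $(u'',y'')$ satisfies the first two conditions of (2), with $g=g_0+K(u'')\in\mathcal G$.

For the third condition, let $a$ and $\tilde a$ be the action functions of $(u,y)$ and $(u',y')$. Since the middle slices agree and $\int_{\gamma'}\theta=0$,
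$$
\int_{\gamma''}\theta=a(3jR)-\tilde a(3jR).
$$
By (5), this has absolute value at most $\|H\|+o(1)<e(\iota)$. The loop $\Phi\circ\gamma''$ bounds $u''$, so the integral vanishes by (1). Thus $(u'',y'')\in S$. It rests on $Z_j$ because both original solutions do. This proves (7).

*Step 2: the intersection form as a count.* Let $b=\dim H_*(L)$. By (T4), choose smooth maps of closed manifolds $A_p\to L$ and $B_q\to L$, for $1\le p,q\le b$, representing homogeneous bases of $H_*(L)$ that are dual under the intersection form.

Choose boundary points $z_-$ and $z_+$ on the left and right caps, and put $\mathrm{ev}=(\mathrm{ev}_{z_-},\mathrm{ev}_{z_+})\colon S\to L\times L$. Its two components are homotopic. So by Lemma 2, $\mathrm{ev}_*[S]$ is the class of the diagonal.

Move the maps $A_p\to L$ and $B_q\to L$ by generic small isotopies, so that every $A_p\times B_q\to L\times L$ is transverse to $\mathrm{ev}$. The fibre product
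$$
S(p,q)=A_p\times_L S\times_L B_q
$$
is then a closed manifold. Its zero-dimensional part computes the intersection number of $\mathrm{ev}_*[S]$ with $A_p\times B_q$. Therefore
$$
\#\{\text{isolated points of }S(p,q)\}\equiv[A_p]\cdot[B_q]=\delta_{pq}\pmod 2. \tag{8}
$$

*Step 3: the count has rank at most $N$.* By Lemma 3, we can sort these isolated points by the first neck on which the solution rests. By (7), the open subset of $S(p,q)$ lying over $S_j$ is
$$
(A_p\times_LS_j^-)\times(S_j^+\times_LB_q).
$$
A point of a product is isolated exactly when both coordinates are isolated. Whether a solution rests on an earlier neck depends only on its left half. So the isolated points whose first neck is $Z_j$ form a product $\mathcal L_{pj}\times\mathcal R_{jq}$, where:

- $\mathcal L_{pj}$ is the set of isolated points of $A_p\times_LS_j^-$ that rest on none of $Z_1,\dots,Z_{j-1}$;
- $\mathcal R_{jq}$ is the set of isolated points of $S_j^+\times_LB_q$.

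The first set does not depend on $q$, and the second does not depend on $p$. Let $P_{pj}$ and $Q_{jq}$ be their cardinalities mod 2, with the value $0$ assigned to an infinite set. This convention is harmless: the product is finite, so if one factor is infinite, the other is empty. Now (8) reads
$$
\delta_{pq}=\sum_{j=1}^N P_{pj}Q_{jq}\qquad\text{in }\mathbb F_2 .
$$
The $b\times b$ identity matrix therefore factors through $\mathbb F_2^N$. Hence $b\le N\le\#C$. ∎

## References

- **[AH]** P. Albers, D. Hein, *Cuplength estimates in Morse cohomology*, arXiv:1310.5080.
- **[AI]** T. Asano, Y. Ike, *Sheaf quantization and intersection of rational Lagrangian immersions*, arXiv:2005.05088.
- **[Ak]** M. Akaho, *Symplectic displacement energy for exact Lagrangian immersions*, arXiv:1505.06560.
- **[Ch]** Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998).
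- **[DS]** G. Dimitroglou Rizell, M. Sullivan, *The persistence of the Chekanov–Eliashberg algebra*, arXiv:1810.10473; *The persistence of a relative Rabinowitz–Floer complex*, arXiv:2111.11975.
- **[Fl1]** A. Floer, *Morse theory for Lagrangian intersections*, J. Differential Geom. 28 (1988).
- **[Fl2]** A. Floer, *Cuplength estimates on Lagrangian intersections*, Comm. Pure Appl. Math. 42 (1989).
- **[Fr]** Y. Fredrich, *Lagrangian intersections in Liouville manifolds via generating functions*, arXiv:2611.38081.
- **[Gr]** M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985).
- **[Gu]** S. Guillermou, *Sheaves and symplectic geometry of cotangent bundles*, Astérisque 440 (2023).
- **[Ho]** H. Hofer, *Lusternik–Schnirelman-theory for Lagrangian intersections*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).
- **[Li]** W. Li, *Estimating Reeb chords using microlocal sheaf theory*, arXiv:2106.04079.
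- **[Liu]** C.-G. Liu, *Cup-length estimate for Lagrangian intersections*, arXiv:math/0304097.
- **[MS]** D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.
- **[Oh]** Y.-G. Oh, *Gromov–Floer theory and disjunction energy of compact Lagrangian embeddings*, Math. Res. Lett. 4 (1997).
- **[Sm]** S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965).
- **[Th]** R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954).
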